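# A short proof of the characterization of stochastic order for particle systems with multiple births, deaths and jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borrello characterized, by inequalities on the transition rates, the stochastic order between two particle systems in which several particles may be born, die or jump at once. We give a short, self-contained proof. The moves of a pair of sites are viewed as a measure on the plane, and the inequalities then say that one such measure dominates another. A single greedy rule, which makes no distinction between births, deaths and jumps, turns this domination into an explicit increasing coupling.

## 1 Introduction

In a population model, one event may involve many individuals: a litter is born, a colony is wiped out, a flock migrates. Survival and extinction in such a model are often established by comparison with another process. It is therefore useful to read from the rates whether two systems are *stochastically ordered*, and in particular whether a system is *attractive*, that is, ordered with itself.

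For Markov chains on a countable ordered set, the answer is Massey's family of inequalities on increasing sets [7]. López, Martínez and Sanz [6] showed that the order is then realized by a Markovian coupling. In infinite volume, Gobron and Saada [2] treated conservative systems with multiple jumps, and Borrello [1, Theorem 2.4] added multiple births and deaths. This last theorem is our subject.

The proof of sufficiency in [1] takes about twenty pages. It builds a coupling from seven interlocking recursions, one for each admissible combination of types of moves, and verifies it by induction on the size of the largest move. Gouet, López and Sanz [3] later treated a wider class of transitions. They solve a network flow problem at each site, using a feasibility theorem for flows, and reconcile the solutions through further flow problems on pairs of sites. We do not aim at their generality.

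Our proof of sufficiency consists of two short lemmas. After adding null moves to equalize the total rates, the two families of inequalities in [1] become a single domination between measures on $\mathbb Z^2$ (Lemma 3.4). Matching a highest point of the smaller measure with a leftmost point of the larger one that dominates it preserves this domination (Lemma 3.3). Repeating that step gives the coupling. No theorem on flows, matchings or comparison of Markov chains is used.

Several ingredients are known. The superposition of couplings over pairs of sites comes from [1], and our proof of necessity is a shortened form of the argument in [1, 2]. Adding null moves is the usual uniformization device. Lemma 3.3 is a constructive planar case of Strassen's theorem [10]. Its rule is a weighted form of the greedy algorithm for the up-right matching problem of Karp, Luby and Marchetti-Spaccamela [4]; see also [9], and [8] for algorithms that test bivariate dominance. The contribution here is the reduction of Borrello's theorem to this rule.

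Section 2 presents the model, the theorem and a practical consequence of the proof. Section 3 contains the proof, and Appendix A illustrates the coupling.

## 2 Main result and applications

### 2.1 Stochastic order and attractiveness

Let $S=\mathbb Z^d$, $X\subseteq\mathbb N=\{0,1,\dots\}$ and $\Omega=X^S$. Both $\Omega$ and $\mathbb Z^2$ carry the coordinatewise order. Let $p$ be a bistochastic matrix on $S$ with zero diagonal.

An ordered pair of sites $(x,y)$ in state $a=(\alpha,\beta)\in X^2$ moves to the state $u$ at rate $p(x,y)q_a(u)$. The measure $q_a$ on $\mathbb Z^2$ is given, for $k\ge1$, by

$$
q_a(\alpha,\beta+k)=\Pi^{0,k}_{\alpha,\beta},\qquad
q_a(\alpha-k,\beta+k)=\Gamma^{k}_{\alpha,\beta},\qquad
q_a(\alpha-k,\beta)=\Pi^{-k,0}_{\alpha,\beta},
\tag{2.1}
$$

and vanishes elsewhere. These moves are births at $y$, jumps from $x$ to $y$, and deaths at $x$. As in [1], the rates $\Pi$ include the births and deaths that depend on one site only. Moves that would leave $X^2$ have rate zero. We assume that $N(a)$, the largest $k$ for which one of the rates (2.1) is positive, is finite; if there is no such $k$, we set $N(a)=0$. The total mass of $q_a$ is denoted by $|q_a|$.

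Write $\eta_{xy}=(\eta(x),\eta(y))$, and let $\eta^{xy,u}$ be the configuration $\eta$ with this pair of values replaced by $u$. The generator is

$$
\mathcal Lf(\eta)=\sum_{x,y\in S}p(x,y)\sum_u q_{\eta_{xy}}(u)\,\big[f(\eta^{xy,u})-f(\eta)\big].
\tag{2.2}
$$

As in [1], the rates may be unbounded, $p$ may have infinite range, and the process is assumed to be well defined. We spell out what this means. Let $\mathcal L_n$ be (2.2) with the sum restricted to $x,y\in[-n,n]^d$.

**Hypothesis 2.1.** The process is Markov, with semigroup $T(t)$, on a set $\Omega_0\subseteq\Omega$ containing the bounded configurations. For every $\eta\in\Omega_0$:

(i) $t^{-1}\big(T(t)f(\eta)-f(\eta)\big)\to\mathcal Lf(\eta)$ as $t\downarrow0$, for every bounded local $f$;

(ii) the chains with generators $\mathcal L_n$ started from $\eta$ do not explode, and at each time $t$ their laws converge weakly to the law of the process started from $\eta$.

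For finite $X$ both properties hold automatically [5, Theorem I.3.9 and Corollary I.3.14]. For infinite $X$, see Remark 2.3.

Consider a second system with the same $p$, whose rates and semigroup are marked with a tilde. The first system is *stochastically larger* than the second if

$$
\widetilde T(t)f(\xi)\le T(t)f(\eta)
\tag{2.3}
$$

for all $t\ge0$, all $\xi\le\eta$ in $\Omega_0$, and all bounded continuous increasing $f$.

**Theorem 2.2** ([1, Theorem 2.4]). *Given $a=(\alpha,\beta)\le b=(\gamma,\delta)$ in $X^2$ and non-decreasing $K$-tuples $\mathbf j,\mathbf m,\mathbf h$ in $\mathbb N$, put*

$$
\begin{aligned}
I_1&=\bigcup_{i=1}^K\{k:\delta-\beta+j_i<k\le m_i\},&
I_2&=\bigcup_{i=1}^K\{k:j_i<k\le\gamma-\alpha+m_i\},\\
I_3&=\bigcup_{i=1}^K\{k:\gamma-\alpha+h_i<k\le m_i\},&
I_4&=\bigcup_{i=1}^K\{k:h_i<k\le\delta-\beta+m_i\}.
\end{aligned}
$$

*The system with generator $\mathcal L$ is stochastically larger than the one with generator $\widetilde{\mathcal L}$ if and only if*

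$$
\sum_{k>\delta-\beta+j_1}\widetilde\Pi^{0,k}_{\alpha,\beta}+\sum_{k\in I_1}\widetilde\Gamma^k_{\alpha,\beta}
\;\le\;
\sum_{k>j_1}\Pi^{0,k}_{\gamma,\delta}+\sum_{k\in I_2}\Gamma^k_{\gamma,\delta},
\tag{2.4}
$$

$$
\sum_{k>h_1}\widetilde\Pi^{-k,0}_{\alpha,\beta}+\sum_{k\in I_4}\widetilde\Gamma^k_{\alpha,\beta}
\;\ge\;
\sum_{k>\gamma-\alpha+h_1}\Pi^{-k,0}_{\gamma,\delta}+\sum_{k\in I_3}\Gamma^k_{\gamma,\delta}
\tag{2.5}
$$

*for all $a\le b$, all $1\le K\le\widetilde N(a)\vee N(b)$, and all $\mathbf j,\mathbf m,\mathbf h$.*

When the two systems coincide, this characterizes attractiveness. The index $k$ runs over the positive integers. In [1] it is written $k\in X$, which gives the same sums for $X=\{0,\dots,M\}$ and for $X=\mathbb N$; the form above is valid for every $X\subseteq\mathbb N$.

**Remark 2.3.** Only part (i) of Hypothesis 2.1 is displayed in [1], where the passage from increasing coupling rates to ordered processes is taken for granted. We use (ii) solely to justify that passage, in the last paragraph of the proof of Proposition 3.5.

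Some requirement that the rates determine the process is unavoidable. Take $X=\mathbb N$, with $\Pi^{0,1}_{\alpha,\beta}=(\beta+1)^2$ and no other moves, and restart each site from $0$ when it explodes. Then (i) holds, and so do (2.4)–(2.5) for two copies of this system. A site started from $1$ is empty at time $t$ with probability at most $1-e^{-4t}$. For a site started from $n$, this probability is at least $e^{-t}-o(1)$ as $n\to\infty$. Taking $t$ small shows that the process is not attractive.

### 2.2 Application to checking the conditions

For fixed $a\le b$, the number of inequalities (2.4)–(2.5) can grow exponentially with the size of the moves. The proof shows that there is no need to list them.

**Corollary 2.4.** *Conditions (2.4)–(2.5) hold at $a\le b$ if and only if the procedure of Definition 3.2, applied to the measures (3.3), succeeds. The procedure takes at most $3\widetilde N(a)+3N(b)+1$ steps, and each step produces one coupling rate.*

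## 3 Coupling construction and proof of Theorem 2.2

For $w\in\mathbb Z^2$ let ${\uparrow}w=\{z:z\ge w\}$ and ${\downarrow}w=\{z:z\le w\}$. A set $U\subseteq\mathbb Z^2$ is *increasing* if ${\uparrow}w\subseteq U$ for every $w\in U$.

Fix $a=(\alpha,\beta)\le b=(\gamma,\delta)$ and define the staircases

$$
U_{\mathbf j,\mathbf m}=\bigcup_{i=1}^K{\uparrow}(\alpha-m_i,\ \delta+j_i+1),\qquad
D_{\mathbf h,\mathbf m}=\bigcup_{i=1}^K{\downarrow}(\alpha-h_i-1,\ \delta+m_i).
$$

Neither contains $a$ or $b$. The following table, read off from (2.1), shows when a move of $k$ particles lands in one of them.

| move | birth | jump | death |
|---|---|---|---|
| from $a$ into $U_{\mathbf j,\mathbf m}$ | $k>\delta-\beta+j_1$ | $k\in I_1$ | never |
| from $b$ into $U_{\mathbf j,\mathbf m}$ | $k>j_1$ | $k\in I_2$ | never |
| from $a$ into $D_{\mathbf h,\mathbf m}$ | never | $k\in I_4$ | $k>h_1$ |
| from $b$ into $D_{\mathbf h,\mathbf m}$ | never | $k\in I_3$ | $k>\gamma-\alpha+h_1$ |

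Thus (2.4) and (2.5) are, respectively,

$$
\widetilde q_a(U_{\mathbf j,\mathbf m})\le q_b(U_{\mathbf j,\mathbf m}),
\tag{3.1}
$$

$$
\widetilde q_a(D_{\mathbf h,\mathbf m})\ge q_b(D_{\mathbf h,\mathbf m}).
\tag{3.2}
$$

### 3.1 Necessary condition

**Proposition 3.1.** *The order (2.3) implies (3.1) and (3.2).*

*Proof.* Let $U=U_{\mathbf j,\mathbf m}$. Fix a site $y$ and a finite nonempty set $\Lambda\subseteq S\setminus\{y\}$. Let $\xi$ equal $\beta$ at $y$ and $\alpha$ elsewhere, and let $\eta$ equal $\delta$ at $y$ and $\gamma$ elsewhere. The function

$$
f(\zeta)=\mathbf 1_U\big(\min_{z\in\Lambda}\zeta(z),\ \zeta(y)\big)
$$

is local and increasing, and it vanishes at $\xi$ and $\eta$. Differentiating (2.3) at $t=0$ gives $\widetilde{\mathcal L}f(\xi)\le\mathcal Lf(\eta)$.

Since $f(\zeta)=0$ unless $\zeta(y)>\delta$, only pairs with second site $y$ contribute to either side. A move of $(x,y)$ never raises the value at $x$. Hence, for $x\in\Lambda$, the value of $f$ after a move of $(x,y)$ to $u$ is $\mathbf 1_U(u)$. With $c=\sum_{x\in\Lambda}p(x,y)$ we obtain

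$$
c\,\widetilde q_a(U)\le\widetilde{\mathcal L}f(\xi)\le\mathcal Lf(\eta)\le c\,q_b(U)+(1-c)|q_b|.
$$

As $\Lambda\uparrow S\setminus\{y\}$ we have $c\to1$, and (3.1) follows.

For $D=D_{\mathbf h,\mathbf m}$, fix $x$ and a finite nonempty $\Lambda\subseteq S\setminus\{x\}$. Let $\xi,\eta$ equal $\alpha,\gamma$ at $x$ and $\beta,\delta$ elsewhere. The decreasing function $g(\zeta)=\mathbf 1_D(\zeta(x),\max_{z\in\Lambda}\zeta(z))$ vanishes unless $\zeta(x)<\alpha$, and a move of $(x,y)$ never lowers the value at $y$. The same argument, with $c=\sum_{y\in\Lambda}p(x,y)$, gives

$$
c\,q_b(D)\le\mathcal Lg(\eta)\le\widetilde{\mathcal L}g(\xi)\le c\,\widetilde q_a(D)+(1-c)|\widetilde q_a|.
$$

Letting $\Lambda\uparrow S\setminus\{x\}$ yields (3.2). $\square$

### 3.2 Coupling construction

Let $\varepsilon_w$ denote the unit mass at $w$. Adding mass at the current state does not change a generator, so we may replace $\widetilde q_a$ and $q_b$ by

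$$
\mu=\widetilde q_a+|q_b|\,\varepsilon_a,\qquad \nu=q_b+|\widetilde q_a|\,\varepsilon_b.
\tag{3.3}
$$

These measures have the same total mass. We couple them by the following rule.

**Definition 3.2.** Let $\mu,\nu$ be finitely supported measures on $\mathbb Z^2$ of equal mass. Start with $\pi=0$ and repeat the following step as long as $\mu\neq0$, breaking ties in any fixed way.

1. Choose $u\in\operatorname{supp}\mu$ with the largest second coordinate.
2. Choose $v\in\operatorname{supp}\nu\cap{\uparrow}u$ with the smallest first coordinate. If this set is empty, the procedure *fails*.
3. Set $\pi(u,v)=\theta:=\mu(u)\wedge\nu(v)$, and replace $\mu,\nu$ by $\mu'=\mu-\theta\varepsilon_u$ and $\nu'=\nu-\theta\varepsilon_v$.

Each step deletes a point from at least one of the two supports, so the procedure stops. The two masses remain equal throughout. Hence, unless the procedure fails, it exhausts both measures. In that case $\pi$ is carried by $\{(u,v):u\le v\}$, and its marginals are the initial $\mu$ and $\nu$.

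Write $\mu\preceq\nu$ if $\mu(U)\le\nu(U)$ for every increasing $U\subseteq\mathbb Z^2$.

**Lemma 3.3.** *If $\mu\preceq\nu$, the procedure succeeds.*

*Proof.* The point $v$ exists because $\nu({\uparrow}u)\ge\mu({\uparrow}u)>0$. By induction, it is enough to show that $\mu'\preceq\nu'$.

Let $U$ be increasing. Shrinking $U$ to the union of the sets ${\uparrow}w$, $w\in U\cap\operatorname{supp}\mu$, leaves $\mu'(U)$ unchanged and does not increase $\nu'(U)$. So we may assume that $U$ equals this union. If $u\in U$ or $v\notin U$, then $\mu'(U)\le\nu'(U)$ follows at once from $\mu(U)\le\nu(U)$.

Suppose that $u\notin U$ and $v\in U$. Choose $w\in U\cap\operatorname{supp}\mu$ with $w\le v$. By the choices of $v$ and $u$, every $z\in\operatorname{supp}\nu\cap{\uparrow}u$ satisfies

$$
z_1\ge v_1\ge w_1,\qquad z_2\ge u_2\ge w_2,
$$

and so belongs to $U$. Therefore

$$
\mu(U)+\theta\le\mu(U\cup{\uparrow}u)\le\nu(U\cup{\uparrow}u)=\nu(U),
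$$

which says that $\mu'(U)\le\nu'(U)$. $\square$

### 3.3 Sufficient condition

**Lemma 3.4.** *If (3.1) and (3.2) hold at $a\le b$ for all $K\le\widetilde N(a)\vee N(b)$, then the measures (3.3) satisfy $\mu\preceq\nu$.*

*Proof.* Let $U$ be increasing. Since $a\le b$, there are three cases.

*Case 1: $a\notin U$ and $b\in U$.* Then $\mu(U)\le|\widetilde q_a|\le\nu(U)$.

*Case 2: $a,b\notin U$.* We need $\widetilde q_a(U)\le q_b(U)$, and may assume that $A=U\cap\operatorname{supp}\widetilde q_a$ is nonempty. Each $w\in A$ has $w_1\le\alpha\le\gamma$ and $w\not\le b$, hence $w_2>\delta$. So $w=(\alpha-m,\delta+j+1)$ with $j,m\in\mathbb N$.

The minimal points of $A$ are pairwise incomparable, so when they are listed by increasing $j$, they also have increasing $m$. Their second coordinates are distinct and lie in $(\beta,\beta+\widetilde N(a)]$, so there are at most $\widetilde N(a)$ of them. They thus define admissible tuples $\mathbf j,\mathbf m$ with $A\subseteq U_{\mathbf j,\mathbf m}\subseteq U$. By (3.1),

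$$
\widetilde q_a(U)=\widetilde q_a(U_{\mathbf j,\mathbf m})\le q_b(U_{\mathbf j,\mathbf m})\le q_b(U).
$$

*Case 3: $a,b\in U$.* Let $D=\mathbb Z^2\setminus U$. As $\mu$ and $\nu$ have equal mass, we need $q_b(D)\le\widetilde q_a(D)$, and may assume that $A=D\cap\operatorname{supp}q_b$ is nonempty. Each $w\in A$ has $w_2\ge\delta\ge\beta$ and $w\not\ge a$, so $w=(\alpha-h-1,\delta+m)$ with $h,m\in\mathbb N$.

The maximal points of $A$ have distinct first coordinates in $[\gamma-N(b),\gamma)$. As in Case 2, they define admissible tuples with $A\subseteq D_{\mathbf h,\mathbf m}\subseteq D$. By (3.2),

$$
q_b(D)=q_b(D_{\mathbf h,\mathbf m})\le\widetilde q_a(D_{\mathbf h,\mathbf m})\le\widetilde q_a(D).\qquad\square
$$

**Proposition 3.5.** *Under the conditions of Theorem 2.2, the two generators have an increasing coupling, and (2.3) holds.*

*Proof.* For each $a\le b$, Lemmas 3.3 and 3.4 give a measure $\pi_{a,b}$ on $\{u\le v\}$ with marginals (3.3). For $\xi\le\eta$ define

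$$
\mathcal HF(\xi,\eta)=\sum_{x,y\in S}p(x,y)\sum_{u\le v}\pi_{\xi_{xy},\eta_{xy}}(u,v)\,\big[F(\xi^{xy,u},\eta^{xy,v})-F(\xi,\eta)\big].
\tag{3.4}
$$

Every transition of $\mathcal H$ preserves the order. The masses added in (3.3) are null moves, so $\mathcal H$ acts as $\widetilde{\mathcal L}$ on functions of $\xi$ alone, and as $\mathcal L$ on functions of $\eta$ alone. This is the required coupling.

To deduce (2.3), restrict the sum (3.4) to $x,y\in[-n,n]^d$ and start the resulting countable chain from $\xi\le\eta$. Up to explosion, its coordinates are ordered and evolve as the chains generated by $\widetilde{\mathcal L}_n$ and $\mathcal L_n$. Neither of these explodes, and each jump of the pair is a jump of a coordinate, so the pair does not explode either. Hence (2.3) holds for the finite-volume chains. Let $n\to\infty$ and use Hypothesis 2.1(ii). $\square$

Propositions 3.1 and 3.5 prove Theorem 2.2.

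*Proof of Corollary 2.4.* If the conditions hold, the procedure succeeds by Lemmas 3.3 and 3.4. Conversely, if it succeeds, then

$$
\mu(U)=\pi(U\times\mathbb Z^2)\le\pi(\mathbb Z^2\times U)=\nu(U)
$$

for every increasing $U$. Taking $U=U_{\mathbf j,\mathbf m}$ and $U=\mathbb Z^2\setminus D_{\mathbf h,\mathbf m}$ gives (3.1) and (3.2). Finally, the two supports have at most $3\widetilde N(a)+1$ and $3N(b)+1$ points. Each step deletes at least one, and a step begins only when both supports are nonempty. $\square$

### 3.4 Sufficient conditions on more general systems

The proof of Proposition 3.5 treats each pair $(x,y)$ separately. We may therefore replace $p(x,y)\widetilde q_a$ and $p(x,y)q_b$ by measures $\widetilde q^{\,xy}_a$ and $q^{xy}_b$ of the form (2.1) that depend on the pair in any way. If the processes are well defined and (3.1)–(3.2) hold for every pair, the systems are ordered. This recovers [1, Corollary 3.28], which allows inhomogeneous rates and two different matrices $p$.

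Moreover, Lemma 3.3 does not use the form (2.1). The same coupling works for arbitrary finitely supported two-site moves, provided that the measures (3.3) satisfy $\mu\preceq\nu$ for all $a\le b$.

## A Appendix: The coupling for moves of one particle

Suppose that all moves involve one particle, that the conditions of Theorem 2.2 hold, and that $\beta=\delta$. Then any arrival at $y$ in the lower system must be accompanied by one in the upper system. Let $\widetilde J,\widetilde B$ be the jump and birth rates of the lower system at $a$, and $J,B$ those of the upper system at $b$. Condition (2.4) reads $\widetilde J+\widetilde B\le J+B$, together with $\widetilde B\le B$ if $\alpha=\gamma$.

The rule treats the lower jump and the lower birth first; let the jump win the tie. Writing the lower move on the left, we get

$$
\begin{aligned}
\pi(\text{jump},\text{jump})&=\widetilde J\wedge J,&
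\pi(\text{jump},\text{birth})&=(\widetilde J-J)^+,\\
\pi(\text{birth},\text{jump})&=\mathbf 1_{\{\alpha<\gamma\}}\big(\widetilde B\wedge(J-\widetilde J)^+\big),&
\pi(\text{birth},\text{birth})&=\widetilde B-\pi(\text{birth},\text{jump}).
\end{aligned}
$$

The pairings of births with jumps, which require separate steps in [1], thus come from the same rule as all the others.

## References

[1] D. Borrello, Stochastic order and attractiveness for particle systems with multiple births, deaths and jumps. *Electron. J. Probab.* 16 (2011), 106–151. arXiv:1003.3548.

[2] T. Gobron and E. Saada, Couplings, attractiveness and hydrodynamics for conservative particle systems. *Ann. Inst. H. Poincaré Probab. Statist.* 46 (2010), 1132–1177.

[3] R. Gouet, F. J. López and G. Sanz, Stochastic ordering, attractiveness and couplings in non-conservative particle systems. arXiv:2504.03326 (2025).

[4] R. M. Karp, M. Luby and A. Marchetti-Spaccamela, A probabilistic analysis of multidimensional bin packing problems. *Proc. 16th ACM Symposium on Theory of Computing* (1984), 289–298.

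[5] T. M. Liggett, *Interacting Particle Systems*. Springer, 1985.

[6] F. J. López, S. Martínez and G. Sanz, Stochastic domination and Markovian couplings. *Adv. in Appl. Probab.* 32 (2000), 1064–1076.

[7] W. A. Massey, Stochastic orderings for Markov processes on partially ordered spaces. *Math. Oper. Res.* 12 (1987), 350–367.

[8] T. M. Range and L. P. Østerdal, First-order dominance: stronger characterization and a bivariate checking algorithm. *Math. Program.* 173 (2019), 193–219.

[9] P. W. Shor, The average-case analysis of some on-line algorithms for bin packing. *Combinatorica* 6 (1986), 179–200.

[10] V. Strassen, The existence of probability measures with given marginals. *Ann. Math. Statist.* 36 (1965), 423–439.
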